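# Inspiral–Transition–Plunge Waveforms in Kerr–Newman Spacetime Without the Dudley–Finley Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing inspiral–transition–plunge waveforms for a small body falling into a Kerr–Newman black hole use the Dudley–Finley approximation, which discards the electromagnetic perturbation. We remove this approximation. We add matter sources to the coupled Einstein–Maxwell perturbation equations and solve them with Hintz's recent separation of the source-free system. The gravitational and electromagnetic waveforms, and the fluxes at infinity and the horizon, reduce to explicit worldline integrals. The formulas are exact at first order in the mass ratio, for any subextremal spin and nonzero charge, and the secondary may be charged. For a neutral secondary on a circular orbit, we derive the electromagnetic flux through relative 2.5 post-Newtonian order, including all spin terms, and the leading horizon flux. Both keep the full dependence on the charge. The radiation omitted by the Dudley–Finley approximation enters two post-Newtonian orders earlier than the effect it retains, and reverses the sign of the charge-induced dephasing in the early inspiral.

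## I. Introduction

The Einstein Telescope and LISA are expected to observe black hole (BH) binaries with very unequal masses. Such binaries complete many orbits in the strong field and so test the Kerr geometry precisely. Their signals are modeled by joining an adiabatic inspiral, a transition and a plunge into one worldline [1,2], which then sources a perturbation of the larger BH.

Watarai, Yagi and Tahura [3], hereafter WYT, carried this construction to a Kerr–Newman primary with mass $M$, spin parameter $a$ and charge $Q$. They forecast sensitivity to $|Q|/M\sim10^{-3}$. They assumed a small charge and a neutral secondary, and used the Dudley–Finley (DF) equation [4], expecting the induced electromagnetic radiation to be subdominant.

However, even a neutral secondary makes the charged primary recoil, and the primary then emits dipole radiation. Induced emission is well known for nonrotating BHs [5–7] and was considered early for rotating ones [8]. Dipole radiation also appears in post-Newtonian (PN) theory, which has reached 2PN order for nonspinning charged binaries [9,10], and in kludge models [11].

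A strong-field treatment with both spin and charge was long blocked by the coupling in Chandrasekhar's equations [12]. Hintz [13] has now separated them. Subsequent work has covered quasinormal modes [14], outgoing amplitudes and fluxes of free modes [15], static tides [16], wave conversion [17], low-frequency solutions [18] and metric reconstruction [19]. These studies concern source-free perturbations. To our knowledge, the radiation from a particle has not been obtained from the separated equations. We obtain it here.

### A. Overview of the framework

**Secondary.** We use a nonspinning point particle with mass $\mu=\eta M$ and charge $e$, and work to first order in both.

**Perturbations.** We keep the full gravitational–electromagnetic coupling. A Green identity projects the source onto Hintz's modes, so no metric reconstruction is needed.

**Worldline.** We use the prescription of Refs. [2,3], driven by the total flux in both channels.

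### B. Summary of results

The main result is the amplitude formula (3.10)–(3.11), with the waveforms (3.13) and the fluxes (3.14) and (3.15). Each mode requires one angular eigenproblem, one radial equation and one worldline integral, as in Kerr.

From these we derive the electromagnetic flux (5.1), the horizon flux (5.2) and the dephasing (5.4). All results are analytic. We do not compute numerical waveforms or new mismatch forecasts.

### C. Organization

Section II describes the orbits and Sec. III solves the perturbation equations. Section IV builds the complete waveform. Section V gives the analytic fluxes and their consequences. Sections VI and VII discuss limitations and conclude. We use Gaussian units with $G=c=1$, signature $(+,-,-,-)$, and the Newman–Penrose conventions of Ref. [20].

## II. Particle motion around a Kerr–Newman black hole

### A. Background and four-velocity

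We assume $Q\neq0$ and $a^2+Q^2<M^2$. In Boyer–Lindquist coordinates, define

$$
\Delta=r^2-2Mr+a^2+Q^2,\quad \zeta=r-ia\cos\theta,\quad \Sigma=\zeta\bar\zeta,\quad D=M^2-Q^2 .
$$

The horizons are at $r_\pm$, and $dr_*/dr=(r^2+a^2)/\Delta$. We use two principal tetrads, labeled by $\varsigma=\pm1$, with

$$
l=\partial_r+\varsigma\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\Delta},\qquad
m=\frac{\partial_\theta+i\varsigma(a\sin\theta\,\partial_t+\csc\theta\,\partial_\phi)}{\sqrt2\,\bar\zeta}. \tag{2.1}
$$

The choice $\varsigma=+1$ is Kinnersley's tetrad, and $\varsigma=-1$ is its image under $(t,\phi)\to(-t,-\phi)$. Both have the same spin coefficients, and the background Maxwell scalar is $\phi_1=\varsigma Q/(2\zeta^2)$.

Let $E$ and $L$ be the particle's conserved energy and angular momentum per unit mass. The source involves two projections of its four-velocity:

$$
u_l:=u\cdot l=\frac{\varsigma P-\Sigma u^r}{\Delta},\qquad
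\hat u:=\sqrt2\,\bar\zeta\,u\cdot m=-\Sigma u^\theta+i\varsigma\Big(aE\sin\theta-\frac{L}{\sin\theta}\Big), \tag{2.2}
$$

where $P=(r^2+a^2)E-aL-eQr/\mu$.

### B. Circular orbits

For a neutral particle on a circular equatorial orbit, set

$$
\nu=\frac{\sqrt{Mr-Q^2}}{r},\qquad \beta=\nu-\frac ar,\qquad
w=\Big(1-\frac{3M}{r}+\frac{2Q^2}{r^2}+\frac{2a\nu}{r}\Big)^{-1/2}.
$$

The standard orbital constants [3] then give

$$
\Omega=\frac{\nu}{r+a\nu},\quad u^t=w\Big(1+\frac{a\nu}{r}\Big),\quad u_l=\varsigma w,\quad \hat u=-i\varsigma wr\beta . \tag{2.3}
$$

Retrograde orbits have $a<0$. With $v=(M\Omega)^{1/3}$, $q=Q/M$ and $\chi=a/M$,

$$
\frac Mr=v^2\Big[1+\frac{q^2}{3}v^2+\frac{2\chi}{3}v^3+\frac{q^4}{3}v^4+\frac{4\chi q^2}{9}v^5+O(v^6)\Big]. \tag{2.4}
$$

The energy is $E=E_{\rm Kerr}(v)-q^2v^4/6+O(v^6)$.

## III. The coupled perturbation formalism

### A. Equations with sources

We expand each field as $\sum_m\int d\omega\,e^{-i\omega t+im\phi}(\cdots)$ and define

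$$
K=\varsigma[(r^2+a^2)\omega-am],\qquad H=\varsigma(m\csc\theta-a\omega\sin\theta),
$$

$$
\mathcal D=\partial_r-\frac{iK}{\Delta},\quad \mathcal D^\dagger=\partial_r+\frac{iK}{\Delta},\quad
\mathcal L_n=\partial_\theta+H+n\cot\theta,\quad \mathcal L_n^\dagger=\partial_\theta-H+n\cot\theta .
$$

Since $\phi_1\neq0$, null rotations can set $\phi_0=\phi_2=0$. In this "phantom" gauge, the radiative variables are [12]

$$
\psi_2=\Psi_0,\qquad \psi_1=\sqrt2\,\zeta\Psi_1,\qquad k=\frac{\kappa}{\sqrt2\,\zeta^2},\qquad s=\frac{\bar\zeta\sigma}{\zeta^2}.
$$

With $V_\pm=3M-3Q^2/\bar\zeta\pm Q^2\zeta/\bar\zeta^2$, they satisfy

$$
\begin{aligned}
\Big(\mathcal L_2-\frac{3\zeta_{,\theta}}{\zeta}\Big)\psi_2-\Big(\mathcal D+\frac3\zeta\Big)\psi_1+2V_+k&=t_1,\\
\frac1\Delta\Big(\mathcal D^\dagger-\frac3\zeta\Big)\Delta^2\psi_2+\Big(\mathcal L^\dagger_{-1}+\frac{3\zeta_{,\theta}}{\zeta}\Big)\psi_1-2V_-s&=t_2,\\
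\Big(\mathcal D+\frac3\zeta\Big)s-\Big(\mathcal L^\dagger_{-1}+\frac{3\zeta_{,\theta}}{\zeta}\Big)k-\frac{\bar\zeta}{\zeta^2}\psi_2&=0,\\
\frac1\Delta\Big(\mathcal D^\dagger-\frac3\zeta\Big)\Delta^2k+\Big(\mathcal L_2-\frac{3\zeta_{,\theta}}{\zeta}\Big)s-\frac{2\bar\zeta}{\zeta^2}\psi_1&=t_4 .
\end{aligned} \tag{3.1}
$$

The left sides are Chandrasekhar's. For matter with stress tensor $T_{ab}$ and current $J_a$, Appendix A gives

$$
\begin{aligned}
t_1&=4\pi\zeta\big[\mathcal L_0^\dagger(T_{ll}/\bar\zeta)-\sqrt2\,\bar\zeta^{-2}\mathcal D(\bar\zeta^2T_{lm})\big],\\
t_2&=4\pi\zeta\big[2\mathcal D(\bar\zeta T_{mm})-\sqrt2\,\bar\zeta^{-2}\mathcal L^\dagger_{-1}(\bar\zeta^2T_{lm})\big],\\
t_4&=\frac{2\pi\varsigma}{Q\zeta}\big[\sqrt2\,\mathcal D(\bar\zeta\zeta^2J_m)-\mathcal L_0^\dagger(\zeta^2J_l)\big].
\end{aligned} \tag{3.2}
$$

### B. Separated homogeneous solutions

We restate Hintz's separation [13] without square roots of $\Delta$. His radial functions are $z_1=-i\Delta^{-1/4}R_1$ and $z_2=\Delta^{-3/4}R_2$. Define $\lambda_0=3M/(2Q)$, $\xi=2\varsigma\omega Q/D$, and

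$$
\mathsf A=(Mr-Q^2)R_2-Q\Delta R_1,\qquad \mathsf B=(Mr-Q^2)R_1-QR_2 .
$$

The radial and angular systems, with separation constant $\lambda$, are

$$
\mathcal D^\dagger R_2=(\lambda+\lambda_0)R_1+i\xi\mathsf B,\qquad
\Delta^2\mathcal D(R_1/\Delta)=(\lambda-\lambda_0)R_2-i\xi\mathsf A, \tag{3.3}
$$

$$
\begin{aligned}
\mathcal L_2S_2&=(\lambda+\lambda_0)S_1+a\xi(M\cos\theta\,S_1+Q\sin\theta\,S_2),\\
\mathcal L^\dagger_{-1}S_1&=-(\lambda-\lambda_0)S_2+a\xi(M\cos\theta\,S_2-Q\sin\theta\,S_1).
\end{aligned} \tag{3.4}
$$

They give a homogeneous solution of Eq. (3.1) through

$$
\psi_2=\frac{F_2}{\Delta^2\bar\zeta},\quad \psi_1=\frac{F_1}{\Delta\bar\zeta},\quad
k=-\frac{F_k}{2Q\Delta^2\zeta},\quad s=\frac{F_s}{2Q\Delta\zeta},
$$

$$
\begin{aligned}
F_2&=(\mathsf A+iMa\cos\theta\,R_2)S_2-iQa\sin\theta\,R_2S_1,\\
F_k&=(\mathsf A-iMa\cos\theta\,R_2)S_1-iQa\sin\theta\,R_2S_2,\\
F_1&=(\mathsf B+iMa\cos\theta\,R_1)S_1+iQa\sin\theta\,R_1S_2,\\
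F_s&=(\mathsf B-iMa\cos\theta\,R_1)S_2+iQa\sin\theta\,R_1S_1 .
\end{aligned} \tag{3.5}
$$

We use two results of Ref. [13], valid for real $\omega\neq0$:

1. The regular eigenfunctions of Eq. (3.4) form a complete orthogonal basis. We take them real, with $\int_0^\pi(S_1^2+S_2^2)\sin\theta\,d\theta=1$.
2. No nonzero solution is both ingoing at the horizon and outgoing at infinity.

At $a\omega=0$, each multipole $\ell\geq2$ has two eigenvalues, given by $\lambda^2=\lambda_0^2+(\ell-1)(\ell+2)$. The dipole has only $\lambda=-\lambda_0$.

Let $\hat\omega=\omega-m\Omega_H$, with $\Omega_H=a/(r_+^2+a^2)$. We choose the radial solutions as follows.

| | "in", as $r\to r_+$ | "up", as $r\to\infty$ |
|---|---|---|
| $\varsigma=-1$ | $R_1\propto\Delta e^{-i\hat\omega r_*}$, $R_2=O(\Delta^2)$ | $\mathsf A\to r^4e^{i\omega r_*}$ |
| $\varsigma=+1$ | $R_2\to e^{-i\hat\omega r_*}$ | $\mathsf B\propto e^{i\omega r_*}$ |

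Their Wronskian

$$
W=(R_2^{\rm up}R_1^{\rm in}-R_1^{\rm up}R_2^{\rm in})/\Delta \tag{3.6}
$$

is constant by Eq. (3.3) and nonzero by result 2. For $\varsigma=-1$, evaluating it at infinity gives $DW=\mathcal B$, where $\mathcal B$ is the coefficient of the incident wave $e^{-i\omega r_*}$ in $\mathsf B^{\rm in}$.

### C. Solution with a particle source

Take a solution of Eq. (3.1) and a homogeneous solution with the same $(\omega,m)$, marked by tildes. Define

$$
\mathcal W=\Delta^2\int_0^\pi(\psi_2\tilde s-s\tilde\psi_2+\psi_1\tilde k-k\tilde\psi_1)\sin\theta\,d\theta .
$$

Multiply the four equations by $-\Delta^2\tilde k$, $\Delta\tilde s$, $-\Delta^2\tilde\psi_2$ and $-\Delta\tilde\psi_1$, respectively, and add them. Then subtract the same expression with the two solutions exchanged. The undifferentiated couplings cancel, and the angular derivatives form a divergence on the sphere. Hence

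$$
\frac{d\mathcal W}{dr}=\int_0^\pi\big(\Delta\tilde s\,t_2-\Delta^2\tilde k\,t_1-\Delta\tilde\psi_1t_4\big)\sin\theta\,d\theta . \tag{3.7}
$$

This step uses the adjoint-operator idea of Wald [21].

The pairing $\mathcal W$ is diagonal in Hintz's modes. To see this, insert Eq. (3.5) and use

$$
|M\zeta-Q^2|^2-Q^2(\Delta-a^2\sin^2\theta)=D\Sigma . \tag{3.8}
$$

All mixed products cancel, leaving

$$
\mathcal W=\frac{D}{2Q}\,\frac{R_2\tilde R_1-R_1\tilde R_2}{\Delta}\int_0^\pi(S_2\tilde S_2+S_1\tilde S_1)\sin\theta\,d\theta . \tag{3.9}
$$

The cancellation is algebraic and holds before integration. It therefore also shows that the map from the four products $R_iS_j$ to the four fields is invertible. By result 1, any field can be expanded in the form (3.5), with radial coefficients to be determined.

Outside the source, each mode of the retarded field equals $Z^\infty R^{\rm up}$. Near the horizon it equals $Z^HR^{\rm in}$. Choose the tilded solution to be an "in" mode. Then $\mathcal W$ vanishes at the inner boundary and equals $DWZ^\infty/(2Q)$ at the outer one. Choosing an "up" mode isolates $Z^H$ in the same way.

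For a particle, $(T^{ab},J^a)=\int(\mu u^au^b,\,eu^a)\,\delta^4(x-x(\tau))\,d\tau/\sqrt{-g}$. We integrate Eq. (3.7) over $r$ and move the derivatives off the source. The adjoint of $\mathcal D$ is $-\mathcal D^\dagger$, and that of $\mathcal L_n^\dagger$ is $-\mathcal L_{1-n}$. The right side becomes $-(2\pi Q)^{-1}\int e^{i\omega t-im\phi}\,\mathcal I\,d\tau/\Sigma$, where

$$
\boxed{\begin{aligned}
\mathcal I[R]={}&\frac{\mu}{\bar\zeta}\Big\{u_l^2\,\mathcal L_1F_k+\hat u^2\,\mathcal D^\dagger F_s
-u_l\hat u\,\bar\zeta^2\Big[\mathcal D^\dagger\frac{F_k}{\bar\zeta^2}+\mathcal L_2\frac{F_s}{\bar\zeta^2}\Big]\Big\}\\
&+\varsigma e\,\zeta^2\big(u_l\mathcal L_1-\hat u\,\mathcal D^\dagger\big)\frac{F_1}{\Sigma}.
\end{aligned}} \tag{3.10}
$$

The amplitudes are therefore

$$
\boxed{Z^{\infty,H}_{\lambda m\omega}=-\frac{1}{\pi DW}\int\frac{d\tau}{\Sigma}\,e^{i\omega t-im\phi}\;\mathcal I[R^{\rm in,up}].} \tag{3.11}
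$$

We use $\varsigma=-1$ for $Z^\infty$ and $\varsigma=+1$ for $Z^H$. The derivatives in $\mathcal I$ can be eliminated with Eqs. (3.3) and (3.4). The orbit may be eccentric and inclined.

Bound orbits have a discrete spectrum. For a circular equatorial orbit, the coefficient of $\delta(\omega-m\Omega)$ is

$$
Z^{\infty,H}_{\lambda m}=-\frac{2\,\mathcal I[R^{\rm in,up}]}{DW\,r^2u^t}. \tag{3.12}
$$

### D. Waveforms and energy fluxes

**Infinity.** For $\varsigma=-1$ we have $\Delta^2\psi_2=4\zeta^4\Psi_4$, where $\Psi_4$ refers to Kinnersley's tetrad. In our conventions, $\Psi_4\to-(\ddot h_+-i\ddot h_\times)/2$.

The null rotation from a regular frame to the phantom gauge changes $\kappa$ by $(\text{Þ}-\rho)[\phi_0/(2\phi_1)]$, in the notation of Appendix A. This term dominates at large $r$. It gives $F_k\to4\sqrt2\,i\omega r^5\phi_2$, where $\phi_2$ is the physical outgoing Maxwell scalar. Since $(F_2,F_k)\to\mathsf A\,(S_2,S_1)$,

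$$
\begin{aligned}
h_+-ih_\times&=\frac1{2r}\sum_{\lambda,m}\int\frac{d\omega}{\omega^2}\,Z^\infty_{\lambda m\omega}\,S_2\,e^{-i\omega(t-r_*)+im\phi},\\
\phi_2&=\frac1{4\sqrt2\,i\,r}\sum_{\lambda,m}\int\frac{d\omega}{\omega}\,Z^\infty_{\lambda m\omega}\,S_1\,e^{-i\omega(t-r_*)+im\phi}.
\end{aligned} \tag{3.13}
$$

Motohashi [15] derived the corresponding relation between free modes and outgoing radiation. Equation (3.11) supplies their excitation.

The power per solid angle is $r^2|\dot h_+-i\dot h_\times|^2/(16\pi)+r^2|\phi_2|^2/(2\pi)$. The two terms combine into the angular norm, so a bound orbit radiates the average power

$$
\mathcal F^\infty=\sum_{\lambda,m,\omega}\frac{|Z^\infty|^2}{32\,\omega^2}. \tag{3.14}
$$

Only the total is diagonal in $\lambda$. Each channel separately contains interference terms.

**Horizon.** We follow the area-growth method of Ref. [22]. Let $A_+=r_+^2+a^2$ and $\kappa_+=(r_+-M)/A_+$, and rescale the $\varsigma=+1$ vector $l$ by $\Delta/(2A_+)$. The horizon generators are geodesic. Their shear $\sigma_H$ and Maxwell scalar $\phi_0^H$ therefore obey

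$$
-(i\hat\omega+\kappa_+)\sigma_H=\Psi_0,\qquad -(i\hat\omega+\kappa_+)\phi_0^H=2\phi_1\kappa,
$$

with rescaled phantom-gauge quantities on the right. Using Eq. (3.8) at $\Delta=0$,

$$
|\sigma_H|^2+2|\phi_0^H|^2=\frac{|F_2|^2+|F_k|^2}{16A_+^4\Sigma(\hat\omega^2+\kappa_+^2)}
=\frac{D|Z^H|^2(S_1^2+S_2^2)}{16A_+^4(\hat\omega^2+\kappa_+^2)}.
$$

Cross terms between modes reduce to the angular inner product in the same way.

By the Raychaudhuri equation and the first law, the horizon integral of this expression equals $4\pi(\dot M-\Omega_H\dot J)$ on average. No charge crosses the horizon during a bound orbit, and each mode has $\dot J=m\dot M/\omega$. Thus

$$
\mathcal F^H=\sum_{\lambda,m,\omega}\frac{\omega\,D\,|Z^H|^2}{32\,\hat\omega\,A_+^3\,(\hat\omega^2+\kappa_+^2)}. \tag{3.15}
$$

Multiplying each term in Eqs. (3.14) and (3.15) by $m/\omega$ gives the angular momentum fluxes.

## IV. Inspiral–transition–plunge waveforms

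### A. Inspiral and transition

For a quasicircular equatorial orbit, energy balance gives

$$
\mu\frac{dE}{dr}\frac{dr}{dt}=-\mathcal F,\qquad \mathcal F=\mathcal F^\infty+\mathcal F^H . \tag{4.1}
$$

Every mode has $\omega=m\Omega$, so $dE=\Omega\,dL$ still holds when electromagnetic losses are included.

The transition equation [1,2] uses only this relation, the cubic expansion of the radial potential at the innermost stable circular orbit (ISCO), and the flux there. Its dimensionless form is unchanged. One replaces the DF flux by $\mathcal F_{\rm ISCO}$, so that the duration scales as $\mathcal F_{\rm ISCO}^{-1/5}$ and the energy lost as $\mathcal F_{\rm ISCO}^{4/5}$.

### B. Plunge and complete signal

The plunge has constant $E$ and $L$. Near the horizon $\Sigma u^r=-P+O(\Delta)$, so $u_l$ stays bounded for $\varsigma=-1$. The "in" mode has $F_k=O(\Delta^2)$ and $F_s,F_1=O(\Delta)$.

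Consequently, the boundary terms in Sec. III C vanish as $r\to r_+$, and $\mathcal I$ is bounded. The horizon is reached in finite proper time, so the integral for $Z^\infty$ converges there without regularization.

Inserting the joined worldline into Eqs. (3.11) and (3.13) gives both waveforms through ringdown. The ringdown frequencies are now the zeros of $W$, which are those of the coupled system.

## V. Analytic fluxes and observational implications

We now take a neutral secondary on a circular equatorial orbit, as in WYT.

### A. Fluxes

Appendix C evaluates Eq. (3.12) for the electromagnetic radiation at infinity:

$$
\boxed{\begin{aligned}
\mathcal F^\infty_{\rm EM}=\frac23\eta^2q^2v^8\Big\{&1-\Big(4+\frac23q^2\Big)v^2+\Big(2\pi-\frac73\chi\Big)v^3\\
&+\Big(\frac{22}5+\frac73q^2-\frac13q^4+\chi^2\Big)v^4\\
&+\Big[\Big(\frac23+\frac{10}9q^2\Big)\chi-\Big(8+\frac43q^2\Big)\pi\Big]v^5+O(v^6\ln v)\Big\}.
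\end{aligned}} \tag{5.1}
$$

No expansion in $q$ or $\chi$ is made. The leading term is the known recoil dipole. The nonspinning terms overlap in scope with Refs. [9,10], with which we have not made a term-by-term comparison. To our knowledge, the spin terms are new.

Appendix D gives the total horizon flux:

$$
\boxed{\mathcal F^H=-\frac85\eta^2\chi\,v^{15}\Big[\Big(1+\frac{q^2}4\Big)(1-q^2+3\chi^2)+\frac5{12}q^2(1-q^2)^2\Big]+O(v^{16}).} \tag{5.2}
$$

For the gravitational flux at infinity, standard PN counting suffices. At a given orbit, the electromagnetic stress changes the gravitational multipoles by a fraction $O(Q^2/r^2)=O(v^4)$. Below that order, the charge enters only through the orbital radius in the quadrupole factor $r^4\Omega^6$. Equation (2.4) and the Kerr series [23] give

$$
\mathcal F^\infty_{\rm GW}=\frac{32}5\eta^2v^{10}\Big[1-\Big(\frac{1247}{336}+\frac43q^2\Big)v^2+\Big(4\pi-\frac{11}4\chi\Big)v^3+O(v^4)\Big]. \tag{5.3}
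$$

Equations (5.1) and (5.3) determine the total flux through 1.5PN order beyond the quadrupole formula.

### B. Accumulated phase

The DF equation differs from Teukolsky's only through $Q^2$ in $\Delta$. By the same counting, it reproduces Eq. (5.3), but it omits Eq. (5.1). Relative to the quadrupole flux, it keeps the correction $-4q^2v^2/3$ and drops $+5q^2/(48v^2)$. The ratio of these terms is independent of $q$, so taking the charge small does not justify the omission.

To first order in $q^2$, Eq. (4.1) changes $dt/dv$ by the fraction

$$
2q^2v^2-\mathcal F^\infty_{\rm EM}/\mathcal F_{\rm Kerr}+O(q^2v^4).
$$

We use $dE_{\rm Kerr}/dv=-v(1-\tfrac32v^2+\tfrac{20}3\chi v^3+\cdots)$ and integrate the stationary-phase relation $d^2\Psi/d\Omega^2=2/\dot\Omega$. The phase of the dominant gravitational harmonic shifts by

$$
\delta\Psi=-\frac{5q^2}{3584\,\eta\,v^7}\Big[1+\frac{323}{96}v^2+\Big(\frac{295}{12}\chi-15\pi\Big)v^3+O(v^4)\Big]. \tag{5.4}
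$$

The DF model instead gives $\delta\Psi_{\rm DF}=+5q^2/(48\eta v^3)$ at leading order. The ratio of the leading terms is $-3/(224v^4)$, or about $-130$ at $v=0.1$. At that velocity, a given dephasing requires a charge about 12 times smaller than the DF model predicts.

Near the ISCO the PN series is unreliable, and the two effects may partly cancel. Bounds from that regime, including those of WYT, should be recomputed with Eq. (3.11).

## VI. Discussion

The results have the following scope.

- **Perturbative order.** We work to first order in $\mu$ and $e$. As in the Kerr calculation, we assume the usual falloff and horizon regularity of the retarded field, and adiabatic flux balance. The joined worldline inherits the approximations of Ref. [2].
- **Generic orbits.** The amplitudes and fluxes apply to eccentric and inclined orbits. Evolving an inclined inspiral also requires the rate of change of the Carter constant, which we have not derived.
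- **Forecasts.** The comparison in Sec. V B ignores detector noise and parameter correlations. It is not a measurement forecast.

## VII. Conclusion

We have solved the radiative Einstein–Maxwell perturbation equations for a particle orbiting or plunging into a Kerr–Newman BH. The solution removes the DF approximation, the small-charge restriction and the neutrality of the secondary from inspiral–transition–plunge modeling. It also gives closed-form spin corrections to the electromagnetic flux and the leading horizon flux. The next step is to evaluate Eq. (3.11) numerically and repeat the strong-field charge forecasts.

## Appendix A: Derivation of the source terms

We use Geroch–Held–Penrose notation [24], in which $\rho$ and $\tau$ are spin coefficients. In the phantom gauge, the Maxwell stress contributes only to $\Phi_{11}$. Hence $(\Phi_{00},\Phi_{01},\Phi_{02})=4\pi(T_{ll},T_{lm},T_{mm})$. Two linearized Bianchi identities read

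$$
\begin{aligned}
(\eth'-\tau')\Psi_0-(\text{Þ}-4\rho)\Psi_1-(3\Psi_2-2\Phi_{11})\kappa&=(\eth-\bar\tau')\Phi_{00}-(\text{Þ}-2\bar\rho)\Phi_{01},\\
(\text{Þ}'-\rho')\Psi_0-(\eth-4\tau)\Psi_1-(3\Psi_2+2\Phi_{11})\sigma&=(\eth-2\bar\tau')\Phi_{01}-(\text{Þ}-\bar\rho)\Phi_{02}.
\end{aligned}
$$

Here $3\Psi_2\mp2\Phi_{11}=-V_\pm/\zeta^3$. Multiplying by $\sqrt2\,\zeta$ and $-2\Sigma$ gives the first two equations in (3.1). The third is the Ricci identity for $\text{Þ}\sigma-\eth\kappa$, which has no matter term.

With $j_a=\pi J_a/\phi_1$, two Maxwell equations become

$$
\tfrac12\text{Þ}\ln\phi_1=\rho+j_l,\qquad \tfrac12\eth\ln\phi_1=\tau+j_m .
$$

Apply the commutator $[\text{Þ},\eth]=\bar\rho\eth+\sigma\eth'-\bar\tau'\text{Þ}-\kappa\text{Þ}'$ to $\tfrac12\ln\phi_1$. Then use the difference of two Ricci identities, in which $\Phi_{01}$ cancels:

$$
\text{Þ}\tau-\eth\rho=\text{Þ}'\kappa-\eth'\sigma+\bar\rho\tau-\bar\tau'\rho+(\bar\tau-\tau')\sigma+(\rho'-\bar\rho')\kappa+2\Psi_1 .
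$$

The result is

$$
(\text{Þ}'+2\rho'-\bar\rho')\kappa-(\eth'+2\tau'-\bar\tau)\sigma+2\Psi_1=(\eth-\bar\tau')j_l-(\text{Þ}-\bar\rho)j_m .
$$

Multiplying by $-\sqrt2\,\bar\zeta/\zeta$ gives the fourth equation.

## Appendix B: Weak-field checks

With $\hat m=\varsigma(m-a\omega M^2/D)$, Eq. (3.3) implies

$$
\begin{aligned}
\mathcal D^\dagger\mathsf A&=(\lambda+\lambda_0)\mathsf B+\frac4r(\mathsf A-Q\mathsf B)+2Qa\Big(i\hat m+\frac{2a}r\Big)R_1,\\
\Delta^2\mathcal D(\mathsf B/\Delta)&=(\lambda-\lambda_0)\mathsf A-2M\Delta R_1+2Q(r-M-ia\hat m)R_2 .
\end{aligned} \tag{B1}
$$

For $r\gg M$ and $M|\omega|\ll1$, these reduce to

$$
(\mathcal D^\dagger-4/r)\mathsf A=(\lambda+\lambda_0)\mathsf B,\qquad r^2\mathcal D\mathsf B=(\lambda-\lambda_0)\mathsf A .
$$

Write $\varpi=\varsigma\omega$ and $z=\varpi r$, and omit a common factor $e^{-iz}$.

**Dipole.** The regular solution is $\mathsf A=-Qr^4$ and $\mathsf B=Mr^3B_0$, with $B_0={}_1F_1(1;4;2iz)$ and $\mathcal B=3iM/(4\varpi^3)$. For slow motion,

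$$
\mathcal I=(eM-\mu Q)\,r^3\,\mathcal L_1S_1 .
$$

On the equator $(\mathcal L_1S_1)^2=3/2$ for $m=\pm1$. Equation (3.14) gives $\tfrac23(e-\mu Q/M)^2r^2\Omega^4$. This is Larmor's formula, including the recoil of the primary.

**Higher multipoles.** For $\ell\ge2$, put $\mathsf A=(\lambda+\lambda_0)r^4f$. Then $f$ is the same for both eigenvalues, and

$$
F_k=r^4f\,\mathcal L_2S_2,\qquad F_s=r^4f_{,r}\,S_2 . \tag{B2}
$$

A neutral particle thus couples only to $S_2$. Completeness then gives $\sum_\lambda Z^\infty S_1=0$ for $\ell\geq2$ at this order.

For $\ell=2$, we have $f=z\,{}_1F_1(1;6;2iz)$ and $\mathcal B=15/(2\varpi^3)$. For $m=\pm2$, the two eigenvalues give $\sum(\mathcal L_1\mathcal L_2S_2)^2=45/2$ on the equator. The flux is $\tfrac{32}5\mu^2r^4\Omega^6$, which is the quadrupole formula.

## Appendix C: The electromagnetic flux

Set $M=1$, $\epsilon=1/r$, $z=\Omega r$, $c=a\Omega$ and $x=\cos\theta$. We take $\varsigma=m=-1$; the mode $m=+1$ carries the same flux. The orders are $z\sim v$, $\epsilon\sim v^2$ and $c\sim v^3$.

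**Angular functions.** To first order in $c$, Eq. (3.4) is solved by

$$
\lambda=-\lambda_0+\frac{cQ}{D},\quad S_1=(1-x)(1+\alpha x),\quad S_2=\frac{cQ}{2D}(1-x)\sin\theta, \tag{C1}
$$

where $\alpha=c/(2D)-c$. The squared norm is $\tfrac83(1-\alpha)$.

**Radial functions.** Write

$$
(\mathsf A,\mathsf B,R_1,R_2)=e^{-i\int K\,dr/\Delta}\,(-Qr^4U,\;r^3B,\;r^2X,\;Qr^3Y).
$$

Up to $O(\epsilon^2)$,

$$
DX=(1-Q^2\epsilon)B-Q^2U,\qquad DY=(1-2\epsilon)B-(1-Q^2\epsilon)U .
$$

To the required order, Eq. (B1) becomes

$$
\begin{aligned}
r^2U_{,r}&=(4-az/D)B-a\big[2i(1-c/D)+4a\epsilon\big]X,\\
\mathcal OB&=3U+\epsilon\Big[2zB_{,z}+(8-2ia)B-2Q^2U-\frac{aQ^2}{D}(zU+2iB-2iU)\Big],
\end{aligned} \tag{C2}
$$

where $\mathcal O=z\partial_z+3-2iz$. The second radial solution is smaller by $\epsilon^3$ in the near zone, so its admixture is negligible.

Define $\Lambda=\ln z+\int_0^z(B_0-1)\,dz/z$ and $T=ia(B_0+3-4Q^2)/(2D)$. Using $\mathcal OB_0=3$, substitution verifies the first-order solution

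$$
\begin{aligned}
U&=1+\epsilon(T-B_0-3)+2i\Omega\Lambda,\\
B&=\big(1-c-\tfrac{2i}3Q^2\Omega\big)B_0+\epsilon(T+B_0-3-Q^2)+\Omega\tilde B .
\end{aligned} \tag{C3}
$$

Here $\mathcal O\tilde B=6i\Lambda+4iB_0-6i$, with $\tilde B\to2i\ln z-4i/3$ as $z\to0$.

To find $|\mathcal B|$, continue to negative imaginary $z$, where the incident term dominates. There $B_0$ and $\Lambda+i\pi/2$ are real, so $\tilde B-\pi B_0$ is imaginary. The incident term carries a factor $z^{4i\Omega}$, whose modulus on this axis is $1+2\pi\Omega$. Dividing it out gives

$$
|\mathcal B|=\frac{3}{4\Omega^3}(1-c-\pi\Omega). \tag{C4}
$$

We next expand Eq. (C3), obtain the $\epsilon^2$ terms of $U$ from the first equation in (C2), and remove the common phase $z^{2i\Omega}$. Omitting imaginary terms of order $v^5$, which do not affect the flux, we find

$$
\begin{aligned}
U={}&1+\epsilon\Big[-4+2ia-\Big(\frac i2+\frac a{4D}\Big)z-\Big(\frac45+\frac{ia}{10D}\Big)z^2+\frac{az^3}{30D}\Big]\\
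&+\epsilon^2\Big[4+2Q^2-6ia+\frac{a(2+Q^2)}{3D}z\Big],\\
B={}&1+\frac{iz}2-\frac{z^2}5-\frac{iz^3}{15}+\epsilon\Big[-2-Q^2+2ia-\Big(\frac{5i}6+\frac{2iQ^2}3+a+\frac a{4D}\Big)z\Big]+O(v^4).
\end{aligned}
$$

**Source.** With the unnormalized functions (C1), Eq. (3.10) gives $\mathcal I=-2\mu Qw^2r^3\mathcal K$ up to a phase, where

$$
\mathcal K=\Big(1-\frac c{4D}\Big)U-\frac{ia\epsilon}2Y+i\beta\Big[U+\Big(2\epsilon-\frac cD\Big)B-(2ia\epsilon+a^2\epsilon^2)X\Big]+ia\epsilon\beta^2 .
$$

We may set $z=\nu$ at this order. The series then give

$$
\mathcal K=\Big(1-\frac c{4D}\Big)\mathcal K_1+\frac{c\nu^2}{5D}, \tag{C5}
$$

$$
\mathcal K_1=1-4\epsilon-\tfrac{13}{10}\nu^2\epsilon+(4+2Q^2)\epsilon^2-\tfrac32c\epsilon+i\big(\nu+a\epsilon-\tfrac52\nu\epsilon-4a\epsilon^2+a\nu^2\epsilon\big).
$$

**Separating the channels.** By Eq. (3.13), $Z^\infty$ is the sum of an electromagnetic projection on $S_1$ and a gravitational projection on $S_2$. We compute the latter from Eq. (B2), with $S_2$ from Eq. (C1).

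Matching the incident amplitudes sets $f\simeq iz/10$. On the equator, $\mathcal L_1\mathcal L_2S_2=0$ and $\mathcal L_2S_2=cQ/D$, so this part of $\mathcal I$ is $4i\mu\nu r^3fcQ/D$. It equals the last term in Eq. (C5), which we therefore drop.

The electromagnetic multipoles with $\ell\ge2$ vanish at zeroth order in $\epsilon$, by Appendix B. Their amplitudes relative to the dipole are $O(\epsilon z)$, so they change the flux only at relative order $v^6$.

**Result.** We combine Eqs. (3.12), (3.14) and (C4) with the angular norm, and use $\nu^2=\epsilon-Q^2\epsilon^2$:

$$
\begin{aligned}
\frac{\mathcal F^\infty_{\rm EM}}{\frac23\mu^2Q^2r^2\Omega^4}&=w^2|\mathcal K_1|^2(1-c+2\pi\Omega)\\
&=1-4\epsilon+(2\pi-a)\Omega+\big(\tfrac{22}5+Q^2+a^2\big)\epsilon^2-(8\pi+2a)\Omega\epsilon .
\end{aligned}
$$

All factors of $1/D$ have canceled, which checks the angular, radial and source calculations against one another. Substituting Eq. (2.4) gives Eq. (5.1).

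## Appendix D: The horizon flux

At leading order we use the $\varsigma=+1$ modes in the limit $\omega\to0$. After removing $e^{-i\int K\,dr/\Delta}$, Eq. (3.3) reads

$$
R_2'=(\lambda+\lambda_0)R_1,\qquad \Delta R_1'-(\Delta'-2iam)R_1=(\lambda-\lambda_0)R_2 .
$$

The static problem was also solved in Ref. [16]; here we need its Wronskian.

Let $d=r_+-r_-$ and $R_1^{\rm in}=\sum b_n(r-r_+)^n$, with $R_2^{\rm in}(r_+)=1$. Then $b_0=(\lambda-\lambda_0)/(2iam-d)$ and

$$
n[(n-1)d+2iam]\,b_n=(\ell+2-n)(\ell-1+n)\,b_{n-1}.
$$

The series terminates at $n=\ell+1$. The decaying solution has $R_2\to r^{1-\ell}$ and $R_1\to-(\lambda-\lambda_0)r^{-\ell}/(\ell+2)$. Therefore

$$
|W|=\frac{(2\ell+1)!}{(\ell+2)(\ell-1)!}\,\frac{|\lambda-\lambda_0|}{|\Pi|},\qquad \Pi=\prod_{j=-1}^{\ell}(jd+2iam).
$$

By Eqs. (3.12) and (3.15), each mode contributes

$$
-\frac{\Omega\,|\mathcal I|^2}{2aD(d^2+4a^2m^2)\,|W|^2r^4},\qquad \mathcal I\simeq\frac\mu r\,\mathcal L_1F_k . \tag{D1}
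$$

**Modes with $\ell=|m|=2$.** Here $\mathsf A\to M+Q(\lambda-\lambda_0)/4$, and $(\mathcal L_1S_1)^2=45(\lambda-\lambda_0)/(16\lambda)$ on the equator. We also have

$$
\frac{|\Pi|^2}{d^2+16a^2}=1024\,a^2D(D+3a^2),\qquad
\sum_\lambda\frac{\mathsf A^2}{\lambda(\lambda-\lambda_0)}=\frac{4M^2+Q^2}{8}.
$$

**Modes with $\ell=|m|=1$.** The leading term in $\mathsf A$ cancels, so we keep one more order:

$$
R_2=1,\qquad R_1=\frac{M}{Qr}\Big(1+\frac{M+iam/2}{r}+\cdots\Big),\qquad \mathsf A\to D-\frac{iamM}{2}.
$$

Including the $iMa\cos\theta$ term in $F_k$ gives $|\mathcal I|^2=3\mu^2D^2/(2r^2)$. Also $|\Pi|^2=64a^2D^2$.

All other modes are of higher order in $v$. Summing Eq. (D1) over both signs of $m$ gives

$$
\mathcal F^H\simeq-\frac{2\Omega a\mu^2}{r^6}\Big[\frac{(4M^2+Q^2)(D+3a^2)}{5}+\frac{Q^2D^2}{3M^2}\Big],
$$

which is Eq. (5.2).

Each term has an independent check. At $Q=0$, the first is the known Kerr absorption [23]. At small $Q$, the second corresponds to the torque $\tfrac23M^2a\,\mathcal E^2$ on a Kerr BH in a uniform transverse field [25]. The required field is $\mathcal E=Q\mu/r^3$, which is the DeWitt–DeWitt self-field of a charge $Q$ at distance $r$ from a mass $\mu$ [26].
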